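\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\thr}{\mathsf t}
\newcommand{\E}{\mathsf E}
\newcommand{\uu}{\boldsymbol u}

\title[The supercritical MGT-Fourier model]
{The supercritical MGT-Fourier model\\ without energy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
$$
\begin{cases}
u_{ttt}+\alpha u_{tt}+\beta Au_t+\gamma Au=\eta A\theta\\
\theta_t+\kappa A\theta=-\eta Au_{tt}-\alpha\eta Au_t
\end{cases}
$$
where $A$ is a strictly positive selfadjoint operator and $\gamma\geq\alpha\beta$.
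Conti, Liverani and Pata proved that it is exponentially stable when $\eta^2$
exceeds an explicit threshold. We give a short proof of their theorem.
In suitable variables the semigroup is the exponential of a tridiagonal
$4\times4$ matrix, and stability follows from one identity for its Hurwitz
determinant. The same argument yields the exact threshold and the exact decay rate.
\end{abstract}

\maketitle

\section{Preamble: The MGT Equation}

\noindent
Given $\alpha,\beta,\gamma>0$, the Moore-Gibson-Thompson (MGT) equation
$$
u_{ttt}+\alpha u_{tt}-\beta\Delta u_t-\gamma\Delta u=0
$$
is a model for sound waves in relaxing fluids. On a bounded domain with
Dirichlet boundary conditions, its longtime behavior is decided by the sign of
$$
\mu=\gamma-\alpha\beta .
$$
The energy decays exponentially if $\mu<0$ (the \emph{subcritical} regime),
a suitable energy is conserved if $\mu=0$ (the \emph{critical} regime),
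and some solutions grow exponentially if $\mu>0$ (the \emph{supercritical} regime).
See \cite{DPMGT,KLM,MDT}.

\section{Introduction}

\subsection{The MGT-Fourier model}
Replacing $-\Delta$ by an abstract operator $A$, and coupling the MGT equation
with the heat equation, one obtains
\begin{equation}
\label{sys}
\begin{cases}
u_{ttt}+\alpha u_{tt}+\beta Au_t+\gamma Au=\eta A\theta,\\
\theta_t+\kappa A\theta=-\eta Au_{tt}-\alpha\eta Au_t,
\end{cases}
\end{equation}
with conductivity $\kappa>0$ and coupling constant $\eta\neq0$.
For $\mu<0$, exponential stability was proved by Alves et al.\ \cite{BUR},
and analyticity by Dell'Oro and Pata \cite{DPAN}.

\subsection{The supercritical case}
When $\mu\geq0$, all the damping comes from the heat equation.
Conti, Liverani and Pata \cite{CLP} showed that \eqref{sys} is still
exponentially stable if $\eta^2>\thr(\kappa)\mu$, for an explicit
function $\thr$. Theirs is the only proof of this result that we know.
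It adds two auxiliary functionals to an indefinite quasienergy,
tunes their weights so that the sum is dissipated, and then verifies that
those weights also make the sum coercive.
The characteristic polynomial of a single mode appears in \cite{CLP} as well,
where it serves to prove instability, to bound the decay rate from above,
and to run numerical tests.

The work closest in spirit to ours is that of Conti, Dell'Oro, Liverani and
Pata \cite{CDLP}. It treats the plate version of \eqref{sys},
with $A^2$ on the left-hand side of the first equation, by spectral analysis
and analytic semigroup techniques.

\subsection{The results}
We prove the theorem of \cite{CLP} in its full generality
(Theorem~\ref{main}), using no result from that paper. There are three steps.
\begin{itemize}
\item[$\diamond$] A change of variables turns \eqref{sys} into $X'=B_AX$,
where the matrix $B_\lambda$ is dissipative up to a term independent of $\lambda$.
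\item[$\diamond$] The matrices $e^{B_\lambda}$ are then bounded and of fixed
size, so their eigenvalues control their powers uniformly in $\lambda$.
\item[$\diamond$] The Hurwitz determinant of $B_\lambda$ is a combination,
with positive coefficients, of $\alpha^2\eta^2-\kappa\mu$ and
$\kappa\eta^2\lambda^2-\mu$. The hypothesis makes both positive.
\end{itemize}
No functional has to be found and no weight has to be tuned. Neither analyticity
nor a resolvent criterion for semigroups is needed. Since the method loses
no information, it also gives the exact threshold and decay rate
(Section~\ref{SecOpt}), which in \cite{CLP} are computed numerically for $A=1$.

The tools are known. The variable $u_t+(\gamma/\beta)u$ goes back to
\cite{KLM,MDT}, and the Routh-Hurwitz criterion is a standard test for the
MGT equation (see \cite{KAL}). The second step is a classical principle for
semigroups of matrix multiplication operators (cf.\ \cite{HOL}), whose short proof we include.
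Our contribution is the observation that \eqref{sys} fits this scheme,
together with identity \eqref{key} and its consequences.

\section{Functional Setting and Notation}

\noindent
Throughout, $A$ is a selfadjoint operator on a real Hilbert space $H$, with
spectrum $\sigma(A)$ and $\lambda_1=\min\sigma(A)>0$. No compactness is assumed.
We write $H^r$ for the Hilbert scale with norms $\|u\|_r=\|A^{r/2}u\|$.
As in \cite{CLP}, the phase space is $\HH=H^1\times H^1\times H\times H$, with
$$
\|(u,v,w,\theta)\|_\HH^2=\|v+\alpha u\|_1^2+\|w+\alpha v\|^2+\|v\|_1^2+\|\theta\|^2 .
$$
This is equivalent to the product norm. We also set $\VV=H\times H\times H\times H$,
and denote by $|\cdot|$ the Euclidean norm and the induced matrix norm.

Two textbook facts will be used.

\smallskip
\noindent
\emph{Spectral theorem.} If $F:\sigma(A)\to\R^{4\times4}$ is continuous and bounded,
the operator $F(A)=(F_{ij}(A))$ on $\VV$ satisfies
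\begin{equation}
\label{spec}
\|F(A)\|=\sup_{\lambda\in\sigma(A)}|F(\lambda)| .
\end{equation}
Indeed, after complexification, $A$ is unitarily equivalent to the multiplication
by a function with essential range $\sigma(A)$ (see \cite[Chapter VIII]{RS}).

\smallskip
\noindent
\emph{Routh-Hurwitz criterion} \cite[Chapter XV]{GAN}. All the roots of a real polynomial
$z^4+a_1z^3+a_2z^2+a_3z+a_4$ have negative real part if and only if
$a_1,a_2,a_3,a_4$ and
\begin{equation}
\label{hur}
D=a_3(a_1a_2-a_3)-a_1^2a_4
\end{equation}
are all positive.

\section{The Solution Semigroup}

\noindent
A weak solution is a function
$\uu=(u,u_t,u_{tt},\theta)\in\mathcal C([0,\infty),\HH)$ satisfying \eqref{sys}
in the sense of $H^{-2}$-valued distributions.
Put $b=\gamma/\beta$ and $m=b-\alpha$, and define $J:\HH\to\VV$ by
$$
J(u,v,w,\theta)=\big(\sqrt{\beta A}\,u,\ \sqrt{\beta A}\,(v+bu),\ w+\alpha v,\ \theta\big).
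$$
This triangular map is an isomorphism. For $X=J\uu=(x_1,x_2,x_3,x_4)$ we have
$$
x_1'=\sqrt{\beta A}\,u_t=x_2-bx_1
\qquad\text{and}\qquad
x_2'=\sqrt{\beta A}\,(x_3+mu_t)=mx_1'+\sqrt{\beta A}\,x_3 ,
$$
and the two equations of \eqref{sys} give $x_3'$ and $x_4'$.
Thus \eqref{sys} is equivalent to
\begin{equation}
\label{first}
X'=B_AX,\qquad\text{where}\qquad
B_\lambda=
\begin{pmatrix}
-b&1&0&0\\
-mb&m&\sqrt{\beta\lambda}&0\\
0&-\sqrt{\beta\lambda}&0&\eta\lambda\\
0&0&-\eta\lambda&-\kappa\lambda
\end{pmatrix}.
\end{equation}
Let $K$ be the norm of the upper left $2\times2$ block, which does not depend
on $\lambda$. The rest of $B_\lambda$ is skew-symmetric, except for the negative entry
$-\kappa\lambda$. Hence $B_\lambda\xi\cdot\xi\leq K|\xi|^2$ for all $\xi\in\R^4$, and so
\begin{equation}
\label{rough}
|e^{tB_\lambda}|\leq e^{Kt},\qquad\forall t\geq0,\ \lambda>0 .
\end{equation}
We denote by $e^{tB_A}$ the bounded operator $F(A)$ associated with
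$F(\lambda)=e^{tB_\lambda}$.

\begin{proposition}
\label{wp}
Each $\uu_0\in\HH$ is the initial value of exactly one weak solution, namely
$\uu(t)=S(t)\uu_0$, where $S(t)=J^{-1}e^{tB_A}J$.
\end{proposition}

\begin{proof}
Let $X_0=J\uu_0$, and let $P_n$ be the spectral projection of $A$ for the
interval $[0,n]$, acting on each component. On $P_n\VV$ the operator $B_A$ is bounded,
so \eqref{first} is a linear ODE there. Its unique solution starting from $P_nX_0$ is
$e^{tB_A}P_nX_0$. By \eqref{spec} and \eqref{rough}, these solutions converge in $\VV$ to
$e^{tB_A}X_0$, locally uniformly in $t$, and the limit is therefore a weak solution.
Conversely, if $X$ is any weak solution starting from $X_0$, then $P_nX$ solves
the ODE. Thus $P_nX(t)=e^{tB_A}P_nX_0$, and we let $n\to\infty$.
\end{proof}

The energy of the solution is $\E(t)=\frac12\|S(t)\uu_0\|_\HH^2$.

\section{Exponential Stability}

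\begin{definition}
The system is \emph{exponentially stable} if there are $\omega>0$ and $M\geq1$
such that every solution satisfies
$$
\E(t)\leq M\E(0)e^{-\omega t},\qquad\forall t\geq0 .
$$
The supremum $\omega_\star$ of the admissible $\omega$ is the \emph{decay rate}.
\end{definition}

The threshold of \cite{CLP} is
$$
\thr(\kappa)=
\begin{dcases*}
\frac{2\kappa}{\alpha^2}\bigg(1-\frac{\alpha}{\kappa\lambda_1}
+\frac{\alpha^2}{\kappa^2\lambda_1^2}\bigg)&if $\kappa<\alpha/\lambda_1$,\\
\frac{2\kappa}{\alpha^2}&if $\kappa\geq\alpha/\lambda_1$,
\end{dcases*}
$$
and the result to be proved is \cite[Theorem 6.3]{CLP}.

\begin{theorem}
\label{main}
If $\mu\geq0$ and $\eta^2>\thr(\kappa)\mu$, then system \eqref{sys} is
exponentially stable.
\end{theorem}

\section{Proof of Theorem~\ref{main}}

\subsection{Reduction to the eigenvalues}
Let $p_\lambda(z)=\det(z-B_\lambda)$, and set
$$
s=\sup\big\{\Re z:\ p_\lambda(z)=0,\ \lambda\in\sigma(A)\big\}.
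$$
By \eqref{rough}, $s\leq K$.

\begin{lemma}
\label{growth}
For every $r>s$ there is $C>0$ such that $\|S(t)\|\leq Ce^{rt}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Below, $C$ may change from line to line, but it does not depend on $\lambda$, $n$ or $t$.
For $\lambda\in\sigma(A)$, the matrix $T=e^{B_\lambda}$ has norm at most $e^K$,
and its eigenvalues have modulus at most $e^s$.
On the circle $|\zeta|=e^r$, the entries of $\zeta-T$ are therefore uniformly bounded, and
$|\det(\zeta-T)|\geq(e^r-e^s)^4$. Cramer's rule gives $|(\zeta-T)^{-1}|\leq C$ there, whence
$$
|T^n|=\bigg|\frac1{2\pi i}\oint_{|\zeta|=e^r}\zeta^n(\zeta-T)^{-1}\,d\zeta\bigg|
\leq Ce^{rn},\qquad n=0,1,2,\dots
$$
Taking for $n$ the integer part of $t$, we get
$|e^{tB_\lambda}|\leq e^K|T^n|\leq Ce^{rt}$ from \eqref{rough}.
Now apply \eqref{spec} and Proposition~\ref{wp}.
\end{proof}

\subsection{Location of the eigenvalues}
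The leading principal minors of the tridiagonal matrix $z-B_\lambda$ are
$d_1=z+b$, $d_2=z(z+\alpha)$, $d_3=zd_2+\beta\lambda d_1$ and
$p_\lambda=(z+\kappa\lambda)d_3+\eta^2\lambda^2d_2$. Hence
$p_\lambda(z)=z^4+a_1z^3+a_2z^2+a_3z+a_4$, with
\begin{align*}
a_1&=\alpha+\kappa\lambda,
&a_2&=\beta\lambda+\alpha\kappa\lambda+\eta^2\lambda^2,\\
a_3&=\gamma\lambda+\beta\kappa\lambda^2+\alpha\eta^2\lambda^2,
&a_4&=\gamma\kappa\lambda^2 .
\end{align*}
Let $D=D(\lambda)$ be the corresponding determinant \eqref{hur}.

\begin{lemma}
\label{gap}
If $D(\lambda)>0$ for every $\lambda\geq\lambda_1$, then $s<0$.
\end{lemma}

\begin{proof}
Since $\eta\neq0$, the polynomials $a_1,a_2,a_3,a_4,D$ have degrees $1,2,2,2,5$
in $\lambda$. They are positive on $[\lambda_1,\infty)$, so there is $c>0$ such that,
on this interval,
$$
a_1\geq c\lambda,\qquad a_2,a_3,a_4\geq c\lambda^2,\qquad D\geq c\lambda^5 .
$$
Replace $p_\lambda(z)$ by $p_\lambda(z-\delta)$, with $\delta\in(0,1)$.
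Uniformly for $\lambda\geq\lambda_1$, this changes $a_1$ by $O(\delta)$ and
$a_2,a_3,a_4$ by $O(\delta\lambda^2)$, and hence $D$ by $O(\delta\lambda^5)$.
So, for a small $\delta$ independent of $\lambda$, all five quantities stay positive.
The Routh-Hurwitz criterion applied to $p_\lambda(z-\delta)$ gives $s\leq-\delta$.
\end{proof}

\subsection{Conclusion of the proof}
Using $\mu=\gamma-\alpha\beta$, we compute
\begin{align*}
a_1a_2-a_3&=\alpha\kappa\lambda a_1+\lambda(\kappa\eta^2\lambda^2-\mu),\\
\alpha a_3-\gamma\lambda a_1&=\lambda^2(\alpha^2\eta^2-\kappa\mu).
\end{align*}
Multiply the first line by $a_3$, subtract $a_1^2a_4=\gamma\kappa\lambda^2a_1^2$,
and use the second line. The result is
\begin{equation}
\label{key}
D(\lambda)=\kappa\lambda^3a_1\,(\alpha^2\eta^2-\kappa\mu)
+\lambda a_3\,(\kappa\eta^2\lambda^2-\mu).
\end{equation}
Both brackets are positive for every $\lambda\geq\lambda_1$ as soon as
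\begin{equation}
\label{weak}
\eta^2>\mu\max\bigg\{\frac{\kappa}{\alpha^2},\frac1{\kappa\lambda_1^2}\bigg\}.
\end{equation}
The hypothesis implies \eqref{weak}. Indeed, with $x=\alpha/(\kappa\lambda_1)$,
the maximum equals $\frac{\kappa}{\alpha^2}\max\{1,x^2\}$, whereas
$\frac{\alpha^2}{\kappa}\thr(\kappa)$ equals $2$ if $x\leq1$, and
$x^2+1+(x-1)^2$ if $x>1$.
Therefore $s<0$ by Lemma~\ref{gap}, and Lemma~\ref{growth} with $r=s/2$ yields
$\E(t)\leq C^2\E(0)e^{st}$.
\qed

\section{Optimal Decay Rate and Threshold}
\label{SecOpt}

\noindent
The proof is complete. We add two sharp statements that follow from the same lemmas.

\begin{proposition}
\label{rate}
System \eqref{sys} is exponentially stable if and only if $s<0$, and then
$\omega_\star=-2s$.
\end{proposition}

\begin{proof}
The norm of a matrix dominates its spectral radius, so \eqref{spec} gives
$\|e^{tB_A}\|\geq e^{st}$. Hence $\|S(t)\|\geq ce^{st}$ for some $c>0$.
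Combine this with Lemma~\ref{growth}.
\end{proof}

For $\mu=0$, Theorem~\ref{main} covers every $\eta\neq0$. For $\mu>0$, consider
$$
Q(\tau)=\kappa\lambda_1(\alpha+\kappa\lambda_1)(\alpha^2\tau-\kappa)
+(\gamma+\beta\kappa\lambda_1+\alpha\mu\lambda_1\tau)(\kappa\lambda_1^2\tau-1).
$$
This quadratic has a positive leading coefficient and $Q(0)<0$, so it has
exactly one positive root $\thr_\star$.

\begin{theorem}
Let $\mu>0$. System \eqref{sys} is exponentially stable if and only if
$\eta^2>\thr_\star\mu$.
\end{theorem}

\begin{proof}
By \eqref{key}, $D(\lambda_1)=\mu\lambda_1^2Q(\eta^2/\mu)$, so the condition
means that $D(\lambda_1)>0$. Since $\lambda_1\in\sigma(A)$, it is necessary by
Proposition~\ref{rate} and the Routh-Hurwitz criterion.

Conversely, let $D(\lambda_1)>0$. Setting $q=\alpha^2\eta^2-\kappa\mu$, we expand
\eqref{key} as
$$
D(\lambda)=c_5\lambda^5+c_4\lambda^4+c_3\lambda^3-\gamma\mu\lambda^2,
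$$
where
$$
c_5=\kappa\eta^2(\beta\kappa+\alpha\eta^2)>0,\qquad
c_4=\kappa^2q+\gamma\kappa\eta^2,\qquad
c_3=\alpha\kappa q-\mu(\beta\kappa+\alpha\eta^2).
$$
If $q\geq0$, then $c_4>0$ and $D/\lambda^3$ increases on $(0,\infty)$.
If $q<0$, then $c_3<0$ and $D/\lambda^4$ increases on $(0,\infty)$.
Either way $D>0$ on $[\lambda_1,\infty)$, and Lemmas~\ref{gap} and \ref{growth} apply.
\end{proof}

\begin{remark}
The signs of the two terms of $Q$ show that $\thr_\star$ lies between
$\kappa/\alpha^2$ and $1/(\kappa\lambda_1^2)$. At $\kappa=\alpha/\lambda_1$ these
numbers agree, so that $\thr_\star=1/(\alpha\lambda_1)$, which is half of $\thr(\kappa)$.
For the values $\alpha=2$, $\beta=1$, $\gamma=3$, $A=1$ of \cite[Section 9]{CLP},
the threshold plotted there is the positive root of
$$
2\kappa\tau^2+(5\kappa^2+11\kappa-2)\tau-(\kappa^3+2\kappa^2+\kappa+3).
$$
\end{remark}

\end{document}
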